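# A short proof of the Bonatti–Shinohara theorem on flexible periodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Shinohara proved that an $\varepsilon$-perturbation turns an $\varepsilon$-flexible sink into an attracting periodic point with an eigenvalue $1$ whose strong stable manifold is any prescribed curve in the correct isotopy class. We prove this, with the same $\varepsilon$, by applying one elementary lemma twice. The lemma inserts an explicit conjugate of a diagonal map, so attraction and the position of the strong stable manifold can be read off directly.

## 1. Introduction

### 1.1 Definitions and statement

Let $f$ be a $C^1$ diffeomorphism of a Riemannian surface $M$, and let $p$ be a point of period $n$ with orbit $\mathcal O$. Put $E=\bigsqcup_{i\in\mathbb Z/n}T_{f^i(p)}M$ and identify $\mathcal O$ with the zero section. For a subset $S$ of $M$ or $E$, write $S^*=S\setminus\mathcal O$.

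A *cocycle* is a map $A:E\to E$ that sends each plane to the next by a linear isomorphism. The distance $\|A-A'\|$ is the largest of the $n$ operator norms. The *return map* of $A$ is $A^n|_{T_pM}$.

The point $p$ is **$\varepsilon$-flexible** if there is a continuous path of cocycles $(A_t)_{t\in[-1,1]}$, of diameter less than $\varepsilon$ and with $A_0=Df|_E$, whose return maps $R_t$ satisfy:

- $R_{-1}=\lambda I$ with $0<\lambda<1$;
- $R_t$ has two distinct eigenvalues in $(0,1)$ for $-1<t<1$;
- $R_1$ has eigenvalues $\lambda_1\in(0,1)$ and $1$.

**Strong stable manifolds.** Suppose $\mathcal O$ is an attracting orbit of a $C^1$ diffeomorphism $g$, with eigenvalues $a^n,b^n$, where $0<a<b\le1$. The strong stable manifold theorem [HPS] says that
$$W^{ss}(g)=\{x:\ c^{-k}\operatorname{dist}(g^kx,\mathcal O)\to0\}$$
does not depend on $c\in(a,b)$, and that near each point of $\mathcal O$ it is a $C^1$ arc tangent to the eigendirection of $a^n$.

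**The orbit space.** Let $\mathcal B$ be the basin of $\mathcal O$ for $f$, and let $\pi:\mathcal B^*\to\mathbb T=\mathcal B^*/f$ be the projection to the torus of orbits. Then $\gamma=\pi(W^{ss}(f)^*)$ is a pair of disjoint simple closed curves.

Let $N\subset\mathcal B$ be a union of disjoint closed discs, one around each point of $\mathcal O$, with $f(N)\subset\operatorname{int}N$. Consider a $C^1$ diffeomorphism $g$ such that
$$g=f\ \text{ on }\mathcal O\text{ and outside }N,\qquad \bigcap_{k\ge0}g^k(N)=\mathcal O.\tag{1}$$
Then $g(N)=f(N)$, and the orbits of $f$ and $g$ agree until they enter $N$. Hence $p$ is attracting for $g$, with the same basin as for $f$.

Every backward $g$-orbit in $\mathcal B^*$ leaves $N$. The *standard conjugacy* $x\mapsto f^kg^{-k}(x)$, with $k$ large, is therefore a well-defined diffeomorphism of $\mathcal B^*$. Composing it with $\pi$ gives a local diffeomorphism $\pi_g:\mathcal B^*\to\mathbb T$. Its fibres are the $g$-orbits, and it equals $\pi$ outside $N$. In particular,
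$$\pi_g(W^*)=\pi(W\setminus N)\qquad\text{whenever }W\subset\mathcal B\text{ and }g(W)=W.\tag{2}$$

**Theorem** (Bonatti–Shinohara [BS1, Theorem 1]). *Let $p$ be $\varepsilon$-flexible, and let $\sigma\subset\mathbb T$ be an embedded pair of $C^1$ curves isotopic to $\gamma$. Then there are an arbitrarily small $N$ and a diffeomorphism $g$ satisfying (1), at $C^1$ distance less than $\varepsilon$ from $f$, such that:*

1. *$p$ is an attracting periodic point of $g$ with eigenvalues $\lambda_1\in(0,1)$ and $1$;*
2. *its basin is the same as for $f$, and so contains every attracting periodic disc $D\subset W^s(p,f)$;*
3. *$\pi_g(W^{ss}(g)^*)=\sigma$.*

As in [BS1, §3], "isotopic" means ambient isotopic: $\sigma=\psi_1(\gamma)$ for an isotopy $(\psi_u)_{u\in[0,1]}$ of $C^1$ diffeomorphisms of $\mathbb T$ with $\psi_0=\mathrm{id}$. We may assume that $\psi_u(z)$ is $C^1$ in $(u,z)$. To arrange this, identify $\mathbb T$ with $\mathbb R^2/\mathbb Z^2$, interpolate linearly in $u$ on a fine subdivision, and slow down to a stop at the vertices.

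### 1.2 Previous work and what is new

The only earlier proof I know is that of [BS1, §§2–4]. Flexible points are applied and developed further in [BS2, BS3]. Gourmelon's isotopic Franks lemma [G] also realizes paths of cocycles, but it keeps strong stable manifolds in place and assumes that they exist all along the path.

I keep the strategy of [BS1]: deform to the homothety, move the curve there, and then deform to the eigenvalue $1$. Realizing a path of matrices by letting its parameter vary slowly with the radius is also an idea from [BS1, §4]. The use of scale invariance goes back to [F, BD, BCVW]. Pasting rescaled local models whose invariant manifolds match appears in [G].

The new idea is to apply the slow variation separately to a diagonal map and to a *change of coordinates*, which need not be linear. A path of eigenbases and an isotopy of $\mathbb T$ then become two instances of one construction, Lemma 3. This removes five parts of the original proof.

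| In [BS1] | Here |
|---|---|
| The fragmentation lemma, with the fragments lifted to separate annuli | The whole isotopy is lifted at once. |
| Retardable cocycles and their retards | Not needed, since we work from the outside inwards. |
| Estimates on derivatives of iterates, to prove contraction | The diagonal map decreases the norm. |
| Continuity of strong stable manifolds along isotopies, to track their isotopy class | The curve is always the image of a coordinate axis. |
| Final perturbations to create the eigenvalue $1$ and retain attraction | The formula reaches the eigenvalue $1$ exactly at the origin. |

Apart from the strong stable manifold theorem, which the statement already needs, the proof uses only calculus and covering spaces. It also works in every dimension (§5). The results of [BS1] on the abundance of flexible points are independent of this theorem and are not treated here.

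## 2. Preparation

Identify $E$ isometrically with $\mathbb R^2\times\mathbb Z/n$, and put
$$X=\{(x_1,x_2,i):x_2=0\},\qquad \Delta(a,b):(x_1,x_2,i)\mapsto(ax_1,bx_2,i+1).$$
Fix $\varepsilon'<\varepsilon$ such that
$$\max_t\|A_t-A_0\|<\varepsilon'.\tag{3}$$

### 2.1 Diagonalizing the path

**Lemma 1.** *Keeping $A_0$, $A_1$ and (3), we may change the path so that*
$$A_t=P_tL_tP_t^{-1},\qquad L_t=\Delta(a_t,b_t),$$
*where $P_t$ is a linear automorphism of each plane and $P_t,a_t,b_t$ are smooth in $t$. Moreover $L_{-1}^n=\lambda\,\mathrm{id}$, $a_0<b_0$, and $a_t,b_t\in(0,1)$ except that $b_1=1$.*

*Proof.* The eigendirections of $R_t$ need not converge as $t\to-1$, so we first repair this. Take $t_0>-1$ close to $-1$. For $t\in[-1,t_0]$, let $R'_t$ run along the segment from $\lambda I$ to $R_{t_0}$. Replace $A_t$ by the cocycle obtained from $A_{t_0}$ by precomposing its map on $T_pM$ with $R_{t_0}^{-1}R'_t$. This factor tends uniformly to $I$ as $t_0\to-1$, so (3) persists. The new return map is $R'_t$, which has the eigenvectors of $R_{t_0}$ and eigenvalues in $(0,1)$.

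The return maps now have an eigenbasis $(e_t,e'_t)$ that is continuous on $[-1,1]$, with eigenvalues $a_t^n\le b_t^n$, where $a_t,b_t>0$. Let $P_t$ send the standard basis of the $i$-th plane to
$$(a_t^{-i}A_t^ie_t,\ b_t^{-i}A_t^ie'_t).$$
This depends only on $i$ modulo $n$, and $A_tP_t=P_tL_t$.

Finally, smooth $(P_t,a_t,b_t)$ by interpolating linearly on a fine subdivision containing $0$ and slowing down to a stop at the vertices. Redefine $A_t=P_tL_tP_t^{-1}$. All the stated conditions are preserved. ∎

### 2.2 Linearizing near the orbit

Identify a neighbourhood of $\mathcal O$ in $M$ with one in $E$, using $C^1$ charts that have derivative the identity along $\mathcal O$ and straighten $W^{ss}(f)$ to $P_0(X)$. The norm $|x|_0=|P_0^{-1}x|$ satisfies $|A_0x|_0\le b_0|x|_0$. Let $N=\{|x|_0\le\rho\}$, with $\rho$ small.

We use three terms.

- A pair $(g,W)$ is **admissible** if $g$ satisfies (1), $\|Dg-A_0\|<\varepsilon'$ on $N$, and $W\subset\mathcal B$ satisfies $g(W)=W$.
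- Its **trace** is the subset (2) of $\mathbb T$.
- It is **modelled on** $(h,\Lambda)$, where $h$ and $\Lambda$ are homeomorphisms of $E$, if $g=h\Lambda h^{-1}$ and $W=h(X)$ near $\mathcal O$.

As $\rho\to0$, the discs of $N$ shrink, the charts become nearly isometric on them, and $\sup_N\|Df-A_0\|\to0$. So for small $\rho$, every admissible $g$ is at $C^1$ distance less than $\varepsilon$ from $f$.

Let $\chi$ be a smooth bump function equal to $1$ near $\mathcal O$ and supported in $\{|x|_0<1\}$. Put
$$g_0(x)=f(x)+\chi(x/\rho)\,\big(A_0x-f(x)\big)$$
on $N$, and $g_0=f$ elsewhere. Since $f(x)-A_0x=o(|x|)$, we have $\sup_N\|Dg_0-A_0\|\to0$ as $\rho\to0$. For small $\rho$, therefore, $g_0$ is a diffeomorphism, and both $f$ and $g_0$ contract $|\cdot|_0$ uniformly on $N$.

The map $g_0$ sends each segment of $N\cap P_0(X)$ injectively into $P_0(X)$ and agrees with $f$ at its endpoints. So it preserves $W^{ss}(f)$. Fix $\rho$, as small as we wish. We have shown:
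$$(g_0,W^{ss}(f))\text{ is admissible, has trace }\gamma,\text{ and is modelled on }(P_0,L_0).\tag{4}$$

## 3. Changing the model without changing the trace

A **homogeneous family** is a family $(h_s)_{s\ge0}$ of diffeomorphisms of $E^*$ such that $h_s(x)$ is $C^1$ in $(s,x)$,
$$h_s(\lambda x)=\lambda h_s(x),\qquad\text{and}\qquad h_s=h_1\ \text{ for }s\ge1.$$
The quantities
$$\big(|h_s(x)|/|x|\big)^{\pm1},\qquad |\partial_sh_s(x)|/|x|,\qquad Dh_s(x)^{\pm1}$$
are determined by their values on the compact set $\{0\le s\le1,\ \lambda\le|x|\le1\}$. Hence they are bounded by a constant $C\ge1$, and $Dh_s(x)$ is uniformly continuous in $s$, uniformly in $x$. In particular, each $h_s$ extends to a homeomorphism of $E$.

Given $r,\delta>0$, define the **radial version** of the family by
$$H(x)=h_{\tau(x)}(x),\qquad \tau(x)=(|x|/r)^\delta.$$
Thus $H=h_1$ on $\{|x|\ge r\}$, and $C^{-1}|x|\le|H(x)|\le C|x|$.

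**Lemma 2.** *We have*
$$\|DH(x)-Dh_s(x)\|\le C\delta\min(1,s),\qquad\text{where }s=\tau(x).\tag{5}$$
*Suppose that $h_s$ is linear for $s$ near $0$. Then for all small $\delta$, independently of $r$, the map $H$ is a $C^1$ diffeomorphism of $E$ with derivative $h_0$ along $\mathcal O$.*

*Proof.* The difference in (5) is $\partial_sh_s(x)\otimes d\tau(x)$. It vanishes if $s\ge1$. Otherwise its norm is at most $C|x|\cdot\delta s/|x|$. This proves (5).

For small $\delta$, it follows that $H:E^*\to E^*$ is a local diffeomorphism. It is proper, hence a covering. It has one sheet because it equals $h_1$ near infinity. Finally, if $h_s$ is linear for small $s$, then (5) gives $DH(x)\to h_0$ as $x\to\mathcal O$. So $H$ is $C^1$ at $\mathcal O$, with invertible derivative $h_0$. ∎

**Lemma 3.** *Let $(h_s)$ and $(\Lambda_s)$ be homogeneous families such that:*

- *$h_s$ preserves each plane and is linear for $s$ near $0$;*
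- *$\Lambda_s=\Delta(\alpha_s,\beta_s)$, with $\alpha_s,\beta_s\in(0,1)$ for $s>0$;*
- *each $B_s=h_s\Lambda_sh_s^{-1}$ is one of the cocycles $A_t$.*

*Let $(g,W)$ be an admissible pair modelled on $(h_1,\Lambda_1)$. Then, for suitable $r$ and $\delta$, the radial versions $H,\Lambda$ of the two families are $C^1$ diffeomorphisms of $E$, and there is an admissible pair with the same trace that is modelled on $(H,\Lambda)$.*

*Proof.* Take $\delta$ small enough for Lemma 2 and put
$$G=H\Lambda H^{-1}.$$

*Dynamics of $G$.* Clearly $\Lambda(X)=X$, so $G$ preserves $H(X)$. For $x\in E^*$ we have $\tau(x)>0$, hence $|\Lambda(x)|<|x|$. On each compact annulus the ratio $|\Lambda(x)|/|x|$ is therefore bounded away from $1$. So the iterates of $\Lambda$, and hence those of $G$, converge to $\mathcal O$ uniformly on compact sets.

*Derivative of $G$.* Here $o(1)$ refers to $\delta\to0$ and is uniform in $x\in E^*$ and in $r$. Put $s=\tau(x)$ and $y=\Lambda(x)=\Lambda_sx$. Then
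$$\tau(y)/s=(|y|/|x|)^\delta=1+o(1).$$
By (5) and uniform continuity, and because the family is constant for $s\ge1$, this gives $DH(y)=Dh_s(y)+o(1)$. Applying (5) twice more,
$$DG(H(x))=DH(y)\,D\Lambda(x)\,DH(x)^{-1}=Dh_s(y)\,\Lambda_s\,Dh_s(x)^{-1}+o(1)=B_s+o(1).$$
The last equality comes from differentiating $h_s\Lambda_s=B_sh_s$ at $x$. By (3), we can fix $\delta$ so that $\|DG-A_0\|<\varepsilon'$ everywhere, for every $r$.

*Pasting.* By (1), we can choose $V=g^m(N)$ so small that $g=B_1$ and $W=h_1(X)$ on $V$. Note that $g(V)\subset\operatorname{int}V$.

Let $C$ be a common constant for the two families. Outside $\{|z|\le C^2r\}$ we have $G=B_1$ and $H(X)=h_1(X)$. Choose $r$ so that $\{|z|\le C^2r\}\subset g(V)$, and define
$$(g',W')=\begin{cases}(G,\,H(X))&\text{on }V,\\ (g,\,W)&\text{outside }g(V).\end{cases}$$
The two definitions agree on the overlap.

The bijections $G$ and $B_1$ agree outside $V$, so $G(V)=g(V)$. Thus $g'$ maps $V$ onto $g(V)$ by $G$, and $M\setminus V$ onto $M\setminus g(V)$ by $g$. It is therefore a diffeomorphism that preserves $W'$.

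Also $g'(S)=g(S)$ whenever $S\supset V$. Hence $(g')^{m+k}(N)=G^k(V)$, which shrinks to $\mathcal O$ as $k\to\infty$. So $(g',W')$ is admissible. Its trace is unchanged, because $W'\setminus N=W\setminus N$. ∎

## 4. Proof of the Theorem

**Step 1: go to the homothety.** Choose a smooth function $t(s)\in[-1,0]$ that equals $0$ for $s\ge1$ and $-1$ near $s=0$. Apply Lemma 3 to the pair (4), with $(h_s,\Lambda_s)=(P_{t(s)},L_{t(s)})$. We obtain an admissible pair $(g_1,W_1)$ with trace $\gamma$, modelled on $(P_{-1},L_{-1})$.

**Step 2: change the curve and keep the map.** Put
$$W_2=\mathcal O\cup\pi_{g_1}^{-1}(\sigma).$$
Then $(g_1,W_2)$ is admissible and has trace $\sigma$. We now find a model for it.

Near $\mathcal O$, the map $P_{-1}$ conjugates $L_{-1}$ to $g_1$, and every $g_1$-orbit in $\mathcal B$ eventually stays there. So the map $\pi_{g_1}\circ P_{-1}$, restricted to a small punctured neighbourhood of $\mathcal O$, extends to an $L_{-1}$-invariant $C^1$ covering
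$$q:E^*\to\mathbb T$$
that identifies $E^*/L_{-1}$ with $\mathbb T$. By Step 1, $q^{-1}(\gamma)=X^*$.

Lift the isotopy $\psi_u$ through $q$ to a $C^1$ isotopy $\Psi_u$ of $E^*$ with $\Psi_0=\mathrm{id}$. By uniqueness of lifts, $\Psi_u$ commutes with $L_{-1}$, and hence with $L_{-1}^n=\lambda\,\mathrm{id}$. Moreover $\Psi_1(X^*)=q^{-1}(\sigma)$. Consequently $(g_1,W_2)$ is modelled on $(P_{-1}\Psi_1,L_{-1})$.

**Step 3: undo the isotopy and go to the eigenvalue $1$.** Choose smooth functions $u(s)\in[0,1]$ and $t(s)\in[-1,1]$ such that:

- $u=1$ for $s\ge1$, and $u=0$ for $s\le\frac12$;
- $t=-1$ for $s\ge\frac12$, and $t(s)=1$ if and only if $s=0$.

Put
$$h_s=P_{t(s)}\Psi_{u(s)},\qquad \Lambda_s=L_{t(s)}.$$
These are homogeneous families, and $h_s$ is linear for $s\le\frac12$. For every $s$, either $u(s)=0$ or $t(s)=-1$, so $h_s\Lambda_sh_s^{-1}=A_{t(s)}$. Lemma 3, applied to $(g_1,W_2)$, gives an admissible pair $(g,W)$ with trace $\sigma$, modelled on $(H,\Lambda)$.

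By admissibility, $g$ is an $\varepsilon$-perturbation of $f$ supported in $N$, and $p$ is attracting with unchanged basin. By Lemma 2, the derivative of $g$ along $\mathcal O$ is $P_1L_1P_1^{-1}=A_1$. This proves assertions 1 and 2.

Along any orbit of $\Lambda$, the coordinates $x_1$ and $x_2$ are multiplied at each step by positive factors tending to $a_1<1$ and to $1$, respectively. So, for $a_1<c<1$, the orbit converges faster than $c^k$ exactly when it lies in $X$. Since $H$ is a $C^1$ diffeomorphism, $W^{ss}(g)=H(X)=W$ near $\mathcal O$. Both $W^{ss}(g)$ and $W$ are invariant subsets of $\mathcal B$, so they are equal. Their trace is $\sigma$, which proves assertion 3. ∎

## 5. Two complements

### The saddle version

This is the corollary stated after Theorem 1 in [BS1].

**Corollary.** *Under the hypotheses of the Theorem, there is an $\varepsilon$-perturbation $\tilde g$ of $f$, supported in $N$, for which $p$ is a saddle with eigenvalues $0<\lambda_1<1<\lambda_2$. The punctured stable manifold of $\mathcal O$ is disjoint from $\bigcap_{k\ge0}\tilde g^k(N)$ and projects to $\sigma$.*

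*Proof.* Near $\mathcal O$, replace $g=H\Lambda H^{-1}$ by $\tilde g=H\Lambda KH^{-1}$, where
$$K(x)=\big(x_1,(1+\eta\varphi(x))x_2,i\big).$$
Here $\varphi$ is a bump function with small support, equal to $1$ near $\mathcal O$. For small $\eta>0$, $\tilde g$ is still an $\varepsilon$-perturbation of $f$, and $\lambda_2=(1+\eta)^n$.

We have $\tilde g=g$ on $W$, while $\Lambda K$ expands $|x_2|$ near $\mathcal O$. Hence the stable manifold is exactly $W$. Backward orbits in $W^*$ are unchanged, so they leave $N$, and $W^*$ projects to $\pi(W\setminus N)=\sigma$. ∎

### Higher dimensions

Bonatti and Shinohara ask for a similar technique for flags of strong stable manifolds in higher dimensions [BS1, §1.4]. The proof above gives one.

Let $\dim M=d\ge2$. Define $\varepsilon$-flexibility as before, but require $d$ distinct eigenvalues. They must lie in $(0,1)$ for $-1<t<1$, and in $(0,1]$, with the largest equal to $1$, for $t=1$. Let $W^1\subset\dots\subset W^{d-1}$ denote the strong stable manifolds, indexed by dimension.

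**Proposition.** *Let $p$ be $\varepsilon$-flexible in this sense, and let $(\psi_u)$ be a $C^1$ isotopy of $\mathcal B^*/f$ starting at the identity. Then there is an $\varepsilon$-perturbation $g$ satisfying (1), with $N$ an arbitrarily small union of balls, such that $Dg|_E=A_1$ and*
$$\pi_g\big(W^j(g)^*\big)=\psi_1\big(\pi(W^j(f)^*)\big)\qquad(1\le j<d).$$

*Proof.* Use diagonal $d\times d$ matrices, replace $X$ by the flag $X_j=(\mathbb R^j\times0)\times\mathbb Z/n$, and carry the $d-1$ invariant sets together.

In §2.2, straighten the nested manifolds $W^j(f)$ successively, starting with the largest. The map $g_0$ embeds each disc of $N\cap P_0(X_j)$ in $P_0(X_j)$ and agrees with $f$ on its boundary. The two maps therefore give this disc the same image, and $g_0$ preserves $W^j(f)$.

Lemmas 1–3 and Steps 1–3 are unchanged. Finally, the exponential rate of an orbit of $\Lambda$ is the diagonal entry of $L_1$ corresponding to its last nonzero coordinate. Thus $W^j(g)=H(X_j)$ near $\mathcal O$, and we conclude as before. ∎

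## References

- **[BCVW]** C. Bonatti, S. Crovisier, G. Vago, A. Wilkinson, *Local density of diffeomorphisms with large centralizers*, arXiv:0709.4319.
- **[BD]** C. Bonatti, L. J. Díaz, *On maximal transitive sets of generic diffeomorphisms*, Publ. Math. IHÉS 96 (2002), 171–197.
- **[BS1]** C. Bonatti, K. Shinohara, *Flexible periodic points*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1212.1634. Numbering refers to the arXiv version.
- **[BS2]** C. Bonatti, K. Shinohara, *Volume hyperbolicity and wildness*, arXiv:1505.07901.
- **[BS3]** C. Bonatti, K. Shinohara, *A mechanism for ejecting a horseshoe from a partially hyperbolic chain recurrence class*, arXiv:2209.13245.
- **[F]** J. Franks, *Necessary conditions for stability of diffeomorphisms*, Trans. Amer. Math. Soc. 158 (1971), 301–308.
- **[G]** N. Gourmelon, *An isotopic perturbation lemma along periodic orbits*, arXiv:1212.6638.
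- **[HPS]** M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
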